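\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rw}{\mathbf{W}}
\newcommand{\rb}{\mathbf{B}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{Sharp small ball probabilities, odd functions\\ and Gaussian rough paths}
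\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal exponent for the small ball probabilities (SBPs) of Gaussian rough paths whose covariance has H\"older-controlled $\varrho$-variation. The result covers the whole range $\varrho\in[1,2)$, every H\"older exponent $0\le\alpha<1/(2\varrho)$ and every level of the signature. The previous bound required $\varrho<3/2$ and $\alpha>1/3$, and stopped at the second level. The main tool is a \v{S}id\'ak inequality for nonlinear odd functions, which we derive from the Borsuk--Ulam theorem.

As an application, we prove that enhanced fractional Brownian motion with Hurst parameter in $(1/4,1/2]$ has a finite and positive small ball constant, in both the H\"older and the $p$-variation norms.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a centred Gaussian process in $\bR^d$, indexed by $[0,1]$, and let $\rw^{(N)}$ collect its iterated integrals up to order $N$. The small ball problem asks how fast
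\[
\fB_{\alpha,N}(\eps):=-\log\bP\big[\|\rw^{(N)}\|_\alpha<\eps\big]
\]
grows as $\eps\to0$, where $\|\cdot\|_\alpha$ is the homogeneous $\alpha$-H\"older norm.

For motivation, suppose that the increments of $W$ have size $|t-s|^H$. To push the H\"older norm of the path below $\delta^{H-\alpha}$ one has to restrain about $1/\delta$ increments, each at a bounded cost. This suggests the rate $\eps^{-1/(H-\alpha)}$. The question is whether the iterated integrals, which are neither linear nor continuous functions of the path, can be restrained at a comparable cost.

\subsubsection*{Small ball probabilities}

For the path itself this rate is classical. Kuelbs, Li and Shao \cite{KLS} and Stolz \cite{Sto} obtain it by imposing one constraint for each dyadic interval, with a tolerance that depends geometrically on the scale. We use the same scheme. For fractional Brownian motion the normalised SBP converges. This was shown by Li and Linde \cite{LL} for the supremum norm, and by Lifshits and Simon \cite{LS} for a class of seminorms that includes the H\"older and $p$-variation seminorms. These proofs rely on convexity, through Anderson's inequality.

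\subsubsection*{Gaussian correlation inequalities}

The constraints are usually combined through the inequality of Khatri and \v{S}id\'ak \cite{Kha,Sid}, or through Royen's extension of it to symmetric convex sets \cite{Roy}. Balls of rough paths are not convex, and we turn to topology instead. The Borsuk--Ulam theorem and Crofton's formula together show that the zero set of an odd map is large. This idea belongs to the theory of waist inequalities, see Gromov \cite{Gro} and Akopyan, Hubard and Karasev \cite{AHK}. So does the transfer of such bounds by a contracting transport map \cite{Kla,AK}. We adapt both ideas to obtain a product inequality.

\subsubsection*{Rough paths and enhanced Gaussian measures}

A Gaussian process with independent components has a canonical lift when its covariance has finite $\varrho$-variation with $\varrho<2$ \cite{FV}. The construction fails for fractional Brownian motion with $H=1/4$, where $\varrho=2$ \cite{CQ}. In the Brownian case, Dobbs and Melcher \cite{DM} studied SBPs of second order chaos processes. Carfagnini and Gordina \cite{CG1,CG2} found the small ball constant of Brownian motion on a Carnot group in the supremum norm.

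The closest work is that of Salkeld \cite{Sal}. With $H=1/(2\varrho)$, its main result (Theorem 4.1 there) is
\[
\fB_{\alpha,2}(\eps)\lesssim\eps^{-1/(H-\alpha)}\qquad\text{for }\varrho<\tfrac32,\quad\tfrac13<\alpha<H.
\]
The proof uses that a L\'evy area is linear in one component once the other is frozen. The third level is left open in \cite[Section 4.4]{Sal}. There one must restrain both $\int X^2dY$ and $\int Y^2dX$, and freezing either component leaves one of them quadratic.

\subsubsection*{Our contributions}

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:ineq} proves two Gaussian inequalities for non-convex events. Section \ref{sec:sbp} contains the main results, which hold for every $\varrho\in[1,2)$ and $\alpha\in[0,H)$.
\begin{itemize}
\item The bound $\fB_{\alpha,N}(\eps)\lesssim\eps^{-1/(H-\alpha)}$ holds whenever $N\le3$ or $\alpha\ge1/4$ (Theorem \ref{thm:main}).
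\item In all remaining cases that bound can fail, and the optimal exponent is $1/(H-1/4)$ (Theorem \ref{thm:main} and Proposition \ref{pro:example}).
\item The reverse bound $\fB_{\alpha,N}(\eps)\gtrsim\eps^{-1/(H-\alpha)}$ needs only a lower bound on the average variance of the increments (Proposition \ref{pro:lower}). The stationarity, convexity and differentiability conditions of \cite[Theorem 4.3]{Sal} are not required.
\item For fractional Brownian motion, $\eps^{1/(H-\alpha)}\fB_{\alpha,N}(\eps)$ converges to a finite positive constant for every $N$ (Theorem \ref{thm:constant}).
\end{itemize}
Each statement also holds in $p$-variation, with $\alpha=1/p$. The proofs use no result from \cite{Sal}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. We write $f\lesssim g$ if $f(\eps)\le Cg(\eps)$ for small $\eps$, and $f\approx g$ if $f\lesssim g\lesssim f$. The increment of a path $x$ over $I=[s,t]$ is $x_I=x_{s,t}$. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$.

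\subsection{Gaussian theory}

Let $\gamma$ be the standard Gaussian measure on a Euclidean space. We use the following results.
\begin{enumerate}
\item[(G1)] \emph{Correlation} \cite{Roy}. Closed symmetric convex sets satisfy $\gamma(\cC\cap\cC')\ge\gamma(\cC)\gamma(\cC')$.
\item[(G2)] \emph{Contraction} \cite{Caf}, see also \cite{CE}. If $\cC$ is closed and convex with $\gamma(\cC)>0$, then the Brenier map from $\gamma$ to $\gamma(\,\cdot\,|\,\cC)$ is $1$-Lipschitz and takes values in $\cC$. By its uniqueness, it is odd when $\cC$ is symmetric.
\item[(G3)] \emph{Concentration}. A seminorm $\cN$ with $\int\cN d\gamma\le1$ is $\sqrt{\pi/2}$-Lipschitz. Hence $\gamma(\cN>3\lambda)\le e^{-\lambda^2}$ for $\lambda\ge1$.
\item[(G4)] \emph{Rice's formula} \cite[Chapter 6]{AW}. Let $f$ be a Gaussian field with smooth paths, not necessarily centred, from a closed Riemannian $n$-manifold $\Theta$ to $\bR^n$. If each $f(\theta)$ has a density $p_\theta$, then
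\[
\bE\big[\#f^{-1}(0)\big]=\int_\Theta\bE\big[\,|\det df(\theta)|\;\big|\;f(\theta)=0\big]\,p_\theta(0)\,d\theta.
\]
\end{enumerate}
We also need the Borsuk--Ulam theorem for products of spheres.
\begin{enumerate}
\item[(BU)] Let $n_i\ge1$ and let $f=(f_1,\dots,f_d):\prod_i\bS^{n_i}\to\prod_i\bR^{n_i}$ be continuous. If each $f_i$ is odd in the $i$th variable and even in the others, then $f$ has a zero.
\end{enumerate}
This follows from \cite[Theorem 2.1]{Kla} for the group $\{\pm1\}^d$, with the model map that deletes the last coordinate of each variable.

\subsection{Rough paths}

We follow \cite{FV}. Let $G^N$ be the free nilpotent group of step $N$ over $\bR^d$, and let $\pi_k$ be the projection onto tensors of order $k$. The step-$N$ signature of a Lipschitz path $x$ is $S_N(x)$. By Chow's theorem, every element of $G^N$ is the signature of a piecewise linear path. The Carnot--Carath\'eodory norm $\|g\|_{cc}$ is subadditive and decreases under projection to a lower step. It is equivalent to $\max_k|\pi_kg|^{1/k}$ and to $\max_k|\pi_k\log g|^{1/k}$.

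For a $G^N$-valued path put $\rx_{s,t}=\rx_s^{-1}\rx_t$ and
\[
\|\rx\|_{\alpha;I}=\sup_{s<t\in I}\frac{\|\rx_{s,t}\|_{cc}}{(t-s)^\alpha},\qquad
\|\rx\|_{p\text{-}\var;I}^p=\sup_{(t_j)\subset I}\sum_j\|\rx_{t_j,t_{j+1}}\|_{cc}^p.
\]
We omit $I$ when it is $[0,1]$. Other time horizons follow by rescaling.

\begin{assumption}\label{ass}
The process $W=(W^1,\dots,W^d)$ is continuous, centred and Gaussian, has independent components and starts at $0$. There are $\varrho\in[1,2)$ and $M<\infty$ such that, for every $i$, every $[s,t]\subset[0,1]$ and any two partitions $(I_a)$, $(J_b)$ of $[s,t]$,
\[
\Big(\sum_{a,b}\big|\bE[W^i_{I_a}W^i_{J_b}]\big|^\varrho\Big)^{1/\varrho}\le M|t-s|^{1/\varrho}.
\]
We write $H=1/(2\varrho)\in(1/4,1/2]$.
\end{assumption}

This is the assumption of \cite{Sal} with $3/2$ replaced by $2$. The following facts are standard.
\begin{enumerate}
\item[(R1)] There is a $G^3$-valued process $\rw^{(3)}$ that is almost surely $\beta$-H\"older for all $\beta<H$, with the following property. The signatures of the piecewise linear interpolations of $W$, along any partitions with vanishing mesh, converge to it in probability in $p$-variation for $p>2\varrho$. See \cite[Chapter 15]{FV}, and \cite{FV11} for the comparison between notions of two-dimensional variation.
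\item[(R2)] For $\beta>1/4$ and $N\ge4$, a $\beta$-H\"older path $\rx$ in $G^3$ has a unique $\beta$-H\"older extension $\rx^{(N)}$ to $G^N$. It depends continuously on $\rx$, and $\|\rx^{(N)}\|_\beta\le C\|\rx\|_\beta$ \cite[Section 9.1]{FV}.
\item[(R3)] For a Lipschitz path $h$, the translation $S_3(x)\mapsto S_3(x+h)$ extends to a continuous map $T^h$ on $\beta$-H\"older paths in $G^3$, for $\beta\in(1/4,1/3)$ \cite[Section 9.4]{FV}.
\end{enumerate}
We define $\rw^{(N)}$ by projection for $N<3$ and by (R2) for $N>3$. For $\alpha>0$, let $\fB^\var_{\alpha,N}$ be the SBP of $\rw^{(N)}$ in the $(1/\alpha)$-variation norm. Statements about $\fB^\var_{\alpha,N}$ always assume $\alpha>0$. Since $\|\cdot\|_{1/\alpha\text{-}\var}\le\|\cdot\|_\alpha$, we have $\fB^\var_{\alpha,N}\le\fB_{\alpha,N}$.

\section{Enhanced Gaussian inequalities}\label{sec:ineq}

\subsection{A correlation inequality for odd functions}

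Let $E=E_1\times\dots\times E_d$ be a product of Euclidean spaces. We call $F:E\to\bR$ \emph{block-odd} if there is a non-empty set $\cS\subset\{1,\dots,d\}$, its \emph{type}, such that
\[
F(s_1g_1,\dots,s_dg_d)=\Big(\prod_{i\in\cS}s_i\Big)F(g_1,\dots,g_d)\qquad\text{for all }s\in\{\pm1\}^d.
\]

\begin{theorem}[\v{S}id\'ak's inequality for odd functions]\label{thm:sidak}
Let $\cC=\cC_1\times\dots\times\cC_d$, where each $\cC_i\subset E_i$ is closed, convex and symmetric. Let $F_1,\dots,F_m$ be smooth block-odd functions, of possibly different types, whose gradients grow at most polynomially. Let $\eps_k,b_k>0$ and
\[
A=\{g\in\cC:\ |F_k(g)|\le\eps_k\text{ for all }k\}.
\]
If $|\nabla F_k|\le b_k$ on $A$ for every $k$, then
\[
\gamma(A)\ge\gamma(\cC)\prod_{k=1}^m\tanh\Big(c_d\,\frac{\eps_k}{b_k}\Big),
\]
where $c_d>0$ depends only on $d$.
\end{theorem}

Two features matter later. The gradients need to be bounded only on $A$, and a loose constraint costs a factor exponentially close to $1$. We first prove a functional form of the inequality.

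\begin{lemma}\label{lem:functional}
If $z_1,\dots,z_m$ are smooth and block-odd, then
\[
\mathcal I:=\int_E\prod_{k=1}^me^{-z_k^2/4}\big(1+7^d|\nabla z_k|^2\big)^{1/2}d\gamma\ge1.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a random field that must vanish.}
Let $\cS_k$ be the type of $z_k$, and put $i(k)=\max\cS_k$ and $\cS_k'=\cS_k\setminus\{i(k)\}$. After adding at most $d$ zero functions, which does not change $\mathcal I$, we may assume that every $i$ equals some $i(k)$. Define, recursively in $i$,
\[
U_k=\bigotimes_{j\in\cS_k'}\bR^{n_j+1}\ \text{ when }i(k)=i,\qquad V_i=\bigoplus_{k:\,i(k)=i}U_k,\qquad n_i=\dim V_i\ge1.
\]
An empty tensor product is $\bR$. Put $V=\bigoplus_iV_i$, $n=\dim V$ and $\Theta=\prod_i\bS^{n_i}$. Since $n_i\le m\prod_{j<i}(n_j+1)$, induction gives
\begin{equation}\label{eq:dimension}
\prod_i(n_i+1)\le(m+1)^{2^d}.
\end{equation}

Take independent standard Gaussian matrices $G_i:\bR^{n_i+1}\to E_i$ and $\Xi_i:\bR^{n_i+1}\to V_i$. For $\theta\in\Theta$ set
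\[
g(\theta)=(G_i\theta_i)_i,\qquad\tau_k(\theta)=\bigotimes_{j\in\cS_k'}\theta_j\in U_k,\qquad
f(\theta)=\sum_i\Xi_i\theta_i+\sum_kz_k(g(\theta))\,\tau_k(\theta).
\]
For each $\theta$, the vector $g(\theta)$ has law $\gamma$ and the $\tau_k(\theta)$ are orthonormal in $V$. The $k$th term of the last sum is odd in $\theta_{i(k)}$ and even in the other variables. By (BU), $f$ always has a zero.

Given $(G_i)$, the field $f$ is Gaussian and $f(\theta)$ has identity covariance. Moreover $f(\theta)$ is conditionally independent of $df(\theta)$, which involves $\Xi_i$ only on $\theta_i^\perp$. We apply (G4) conditionally and write $z=(z_k)_k$ to get
\begin{equation}\label{eq:rice}
1\le(2\pi)^{-n/2}\int_\Theta\bE\Big[e^{-|z(g(\theta))|^2/2}\,|\det df(\theta)|\Big]d\theta.
\end{equation}

\emph{Step 2: the Jacobian.}
Fix $\theta$ and condition on $g=g(\theta)$ only. Choose an orthonormal basis $(e_a)$ of the tangent space made of $n_i$ vectors from each $\theta_i^\perp$. Write $i_a=i$ when $e_a\in\theta_i^\perp$. For such an $a$, the corresponding column of $df(\theta)$ is
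\[
J_a=\Xi_ie_a+\sum_k\langle\nabla_iz_k,G_ie_a\rangle\,\tau_k+v_a,\qquad v_a=\sum_{k:\,i\in\cS_k'}z_k\,\partial_{e_a}\tau_k.
\]
Here $\nabla_i$ is the gradient in $E_i$, and each $\partial_{e_a}\tau_k$ in the last sum is a unit vector of $U_k$. Given $g$, the columns are independent. With $P_i$ the projection onto $V_i$,
\[
\bE[J_aJ_a^T\,|\,g]=\Sigma_{i_a}+v_av_a^T,\qquad\Sigma_i=P_i+\sum_{k,l}\langle\nabla_iz_k,\nabla_iz_l\rangle\,\tau_k\tau_l^T.
\]

Let $D(A_1,\dots,A_n)$ be the coefficient of $s_1\cdots s_n$ in $\det(\sum_as_aA_a)$. This mixed discriminant is symmetric and multilinear. It satisfies $D(A,\dots,A)=n!\det A$ and $D(y_1y_1^T,\dots,y_ny_n^T)=\det(y_1,\dots,y_n)^2$, so it is non-negative on positive semidefinite matrices. By independence and multilinearity,
\[
\bE[(\det df(\theta))^2\,|\,g]=\sum_{O\subset\{1,\dots,n\}}D_O,
\]
where $D_O\ge0$ is $D$ evaluated at $v_av_a^T$ for $a\in O$ and at $\Sigma_{i_a}$ for $a\notin O$.

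Put $t_i=7^i$, $s_a=e\,t_{i_a}/n_{i_a}$ and $o_i=\#\{a\in O:i_a=i\}$. We use the multinomial expansion and then $n_i!/(n_i-o_i)!\ge(n_i!)^{o_i/n_i}\ge(n_i/e)^{o_i}$:
\[
\det\Big(\sum_it_i\Sigma_i+\sum_as_av_av_a^T\Big)
\ge\sum_OD_O\prod_i\frac{t_i^{n_i}(e/n_i)^{o_i}}{(n_i-o_i)!}
\ge\prod_i\frac{t_i^{n_i}}{n_i!}\sum_OD_O.
\]
Let $\Delta=\sum_it_iP_i$, so that $\det\Delta=\prod_it_i^{n_i}$. The matrix on the left is $\Delta^{1/2}(\Id+M_1+M_2)\Delta^{1/2}$, where $M_1\ge0$ comes from the gradients and $M_2\ge0$ from the $v_a$. The matrix $M_1$ acts on the span of the $\tau_k$, and
\[
\langle M_1\tau_k,\tau_k\rangle=\sum_i\frac{t_i}{t_{i(k)}}|\nabla_iz_k|^2\le7^d|\nabla z_k|^2,\qquad
\tr M_2=e\sum_kz_k^2\sum_{i\in\cS_k'}\frac{t_i}{t_{i(k)}}\le\frac e6|z|^2\le\frac{|z|^2}2.
\]
Now $\det(\Id+M_1+M_2)\le\det(\Id+M_1)\,e^{\tr M_2}$. The inequalities of Hadamard and Cauchy--Schwarz therefore give
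\[
\bE\big[|\det df(\theta)|\,\big|\,g\big]\le\prod_i\sqrt{n_i!}\;\prod_ke^{z_k^2/4}\big(1+7^d|\nabla z_k|^2\big)^{1/2}.
\]

\emph{Step 3: tensorisation.}
Stirling's formula gives $|\bS^l|(2\pi)^{-l/2}\sqrt{l!}\le C(l+1)$. So \eqref{eq:rice} and \eqref{eq:dimension} yield $\mathcal I\ge C^{-d}(m+1)^{-2^d}$. Apply this bound on $E_1^r\times\dots\times E_d^r$ to the $rm$ functions obtained by evaluating each $z_k$ on each of the $r$ copies of $E$. We get $\mathcal I^r\ge C^{-d}(rm+1)^{-2^d}$. Take $r$th roots and let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sidak}]
We may assume $b_k=1$. Suppose first that $\cC=E$. For $a>0$ let
\[
\omega_a(y)=7^{d/2}\int_0^y\big((1+a^2)e^{v^2/2}-1\big)^{-1/2}dv.
\]
The value $\omega_a(\infty)$ decreases continuously from $\infty$ to $0$ as $a$ increases. Choose $a_k$ with $\omega_{a_k}(\infty)=\eps_k$. We have $(1+a^2)e^{v^2/2}-1\ge\frac12e^{v^2/4}(a^2+v^2)$, so splitting the integral at the integers gives
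\[
\eps_k\le\sqrt2\,7^{d/2}\sum_{j\ge0}e^{-j^2/8}\int_0^1\frac{dv}{\sqrt{a_k^2+v^2}}=:\frac1{c_d}\operatorname{arsinh}\frac1{a_k}.
\]
The inverse $\psi_k:(-\eps_k,\eps_k)\to\bR$ of $\omega_{a_k}$ is an odd diffeomorphism, and
\begin{equation}\label{eq:ode}
e^{-\psi_k^2/4}\big(1+7^d(\psi_k')^2\big)^{1/2}=(1+a_k^2)^{1/2}\le\coth(c_d\eps_k).
\end{equation}

For $r\ge1$, let $\chi_r$ be smooth and odd with $0\le\chi_r'\le1$, equal to the identity on $[0,r]$ and constant on $[r+1/r,\infty)$. Extend $\chi_r\circ\psi_k$ by constants to a smooth odd function on $\bR$. Apply Lemma \ref{lem:functional} to $z_k=\chi_r\circ\psi_k\circ F_k$.

Wherever $\chi_r'(y)\ne0$ we have $y^2-\chi_r(y)^2\le3$. Hence the $k$th factor of the integrand is at most $e\coth(c_d\eps_k)\max(1,|\nabla F_k|)$, uniformly in $r$. Where $|F_k|\ge\eps_k$, it is at most $e^{-r^2/4}$. At a point where all $|F_k|<\eps_k$, it is at most $\coth(c_d\eps_k)$ for large $r$, by \eqref{eq:ode}. Dominated convergence gives $1\le\gamma(A)\prod_k\coth(c_d\eps_k)$.

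For general $\cC$ with $\gamma(\cC)>0$, let $\Phi=(\Phi_1,\dots,\Phi_d)$ be the product of the maps given by (G2) for the sets $\cC_i$. Convolve each $\Phi_i$ with a smooth even probability density supported in a ball of radius $\eta$. The resulting map $\Phi^\eta$ is smooth and $1$-Lipschitz, has odd components, and takes values in $\cC$ by convexity. The first case applies to the functions $F_k\circ\Phi^\eta$ and gives $\gamma(\Phi^\eta\in A)\ge\prod_k\tanh(c_d\eps_k)$. Since $\Phi^\eta\to\Phi$ and $A$ is closed, the same bound holds for $\gamma(\Phi\in A)=\gamma(A)/\gamma(\cC)$.
\end{proof}

\subsection{A decoupling inequality}

The next lemma takes the place of Anderson's inequality. It resembles the decoupling inequalities of \cite{KLSh}, but a weight allows the exponent $q$ to be arbitrarily close to $1$.

\begin{lemma}\label{lem:decouple}
Let $B$ be a $d$-dimensional fractional Brownian motion with $H\le1/2$. Let $q>1$ and $\eta\in(0,1]$, and put $B^{[j]}_t=B_{j(1+\eta),\,j(1+\eta)+t}$ for $t\in[0,1]$. There is $C=C(d,H,q,\eta)$ such that, for every $m\ge1$ and every measurable $\phi\ge0$ on $C([0,1];\bR^d)$,
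\[
\bE\prod_{j=0}^{m-1}\phi(B^{[j]})\le e^{Cm}\Big(\bE\big[\phi(B^{[0]})^q\,e^{C\|B^{[0]}\|_\infty^2}\big]\Big)^{m/q}.
\]
\end{lemma}

\begin{proof}
For $H=1/2$ the blocks are independent, so let $H<1/2$. With $c_H=H(1-2H)$, an $\bR^d$-valued step function $f$ satisfies
\begin{equation}\label{eq:sobolev}
\|f\|^2:=\bE\Big(\int f\cdot dB\Big)^2=\frac{c_H}2\iint_{\bR^2}\frac{|f(u)-f(v)|^2}{|u-v|^{2-2H}}\,du\,dv.
\end{equation}
Let $I_j=j(1+\eta)+[0,1]$. Let $\mathcal G_L$ be the space of functions $f=\sum_{j<m}f_j$, where $f_j$ is supported in $I_j$ and is constant on each of its $2^L$ equal subintervals. Give $\mathcal G_L$ the Euclidean norm $\|f\|_0^2=\sum_j\|f_j\|^2$. The constants below depend on neither $m$ nor $L$.

Define $X\in\mathcal G_L$ by $\langle X,f\rangle_0=\int f\cdot dB$. Let $\bP_0$ be the law under which the blocks $B^{[j]}$ are independent, with unchanged marginals. Under $\bP_0$ the vector $X$ is standard Gaussian. Under $\bP$ its covariance is $\Id-Q$, where
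\[
\langle Qf,f\rangle_0=c_H\sum_{i\ne j}\iint_{I_i\times I_j}f(u)\cdot f(v)\,|u-v|^{2H-2}\,du\,dv.
\]
Schur's test gives $|\langle Qf,f\rangle_0|\le C\|f\|_{L^2}^2$. Restricting $v$ in \eqref{eq:sobolev} to the gap next to the block containing $u$ gives $\|f\|_{L^2}\le C\min(\|f\|,\|f\|_0)$. It follows that $\|f\|_0\le C\|f\|$. The kernel above has squared $L^2$ norm at most $Cm$, and the diagonal blocks of $Q$ vanish. Thus
\begin{equation}\label{eq:Q}
\Id-Q\ge c\,\Id,\qquad\|Q\|_\HS^2\le Cm,\qquad\tr Q=0.
\end{equation}

The norm \eqref{eq:sobolev} is a Sobolev norm of order $1/2-H>0$. So the completion of the dyadic step functions on $[0,1]$ embeds compactly in $L^2$. In that completion, the orthogonal projections $\Pi_\ell$ onto step functions of level $\ell$ converge strongly to the identity. Hence $\Id-\Pi_\ell$ tends to $0$ in norm as a map into $L^2$. Let $q'=q/(q-1)$. We can therefore fix $\ell$ and $\lambda$ such that, with $\Pi$ acting as $\Pi_\ell$ on each block and $L\ge\ell$,
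\[
|\langle Qf,f\rangle_0|\le C\|f\|_{L^2}^2\le\lambda\|\Pi f\|_0^2+\frac1{2q'}\|f\|_0^2.
\]
Then $Q'=q'(Q+\lambda\Pi)$ satisfies $Q'\ge-\frac12\Id$, $\tr Q'\ge0$ and $\|Q'\|_\HS^2\le Cm$. For $1+y\ge c$ we have $\log(1+y)\ge y-Cy^2$. Together with \eqref{eq:Q}, this shows that $\det(\Id-Q)$ and $\det(\Id+Q')$ are at least $e^{-Cm}$.

Since $(\Id-Q)^{-1}\ge\Id+Q$, the density of $X$ under $\bP$ relative to $\bP_0$ is at most $\det(\Id-Q)^{-1/2}e^{-\langle QX,X\rangle_0/2}$. For any function $F\ge0$ of $X$, H\"older's inequality now gives
\[
\bE\big[Fe^{-\lambda\|\Pi X\|_0^2/2}\big]\le\det(\Id-Q)^{-\frac12}\det(\Id+Q')^{-\frac1{2q'}}(\bE_0F^q)^{\frac1q}\le e^{Cm}(\bE_0F^q)^{\frac1q}.
\]
The vector $\Pi X$ does not depend on $L$. By density in $L^q(\bP+\bP_0)$ and monotone convergence, the inequality between the outer terms extends to all measurable functions $F\ge0$ of the blocks. Finally, $\|\Pi X\|_0^2=\sum_j\zeta(B^{[j]})$, where $\zeta$ is a fixed quadratic form in $2^\ell$ increments, so that $\zeta\le C\|\cdot\|_\infty^2$. Take $F=\prod_j(\phi\,e^{\lambda\zeta/2})(B^{[j]})$.
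\end{proof}

\section{Small ball probabilities for enhanced Gaussian processes}\label{sec:sbp}

Our main result bounds the SBP at every level of the signature.

\begin{theorem}\label{thm:main}
Let $W$ satisfy Assumption \ref{ass} with $\varrho\in[1,2)$. Let $0\le\alpha<H=1/(2\varrho)$ and $N\ge1$. Then
\[
\fB_{\alpha,N}(\eps)\lesssim
\begin{cases}
\eps^{-1/(H-\alpha)}&\text{if }N\le3\text{ or }\alpha\ge1/4,\\
\eps^{-1/(H-1/4)}&\text{if }N\ge4\text{ and }\alpha<1/4.
\end{cases}
\]
The same bounds hold for $\fB^\var_{\alpha,N}$. The constants depend only on $d,\varrho,M,\alpha,N$.
\end{theorem}

The next two results show that neither exponent can be lowered. Let $\cD_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$.

\begin{proposition}\label{pro:lower}
Let $W$ satisfy Assumption \ref{ass} and
\begin{equation}\label{eq:nondeg}
\liminf_{n\to\infty}\,2^{n(2H-1)}\sum_{I\in\cD_n}\bE|W_I|^2>0.
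\end{equation}
Then $\fB_{\alpha,N}(\eps)\gtrsim\eps^{-1/(H-\alpha)}$ for all $0\le\alpha<H$ and $N\ge1$. Consequently $\fB_{\alpha,N}(\eps)\approx\eps^{-1/(H-\alpha)}$ if $N\le3$ or $\alpha\ge1/4$. The same holds for $\fB^\var_{\alpha,N}$.
\end{proposition}

\begin{proposition}\label{pro:example}
For every $d\ge2$ and $\varrho\in[1,2)$ there is a process satisfying Assumption \ref{ass} such that $\fB_{\alpha,N}(\eps)\gtrsim\eps^{-\nu}$ for all $N\ge4$, $0\le\alpha<H$ and $0<\nu<1/(H-1/4)$. The same holds for $\fB^\var_{\alpha,N}$.
\end{proposition}

For fractional Brownian motion there is no exceptional range, and the asymptotics are exact.

\begin{theorem}\label{thm:constant}
Let $W=B$ be a $d$-dimensional fractional Brownian motion with $H\in(1/4,1/2]$. For every $N\ge1$, $\alpha\in[0,H)$ and $p>1/H$, the limits
\[
\lim_{\eps\to0}\eps^{\frac1{H-\alpha}}\,\fB_{\alpha,N}(\eps)\qquad\text{and}\qquad\lim_{\eps\to0}\eps^{\frac1{H-1/p}}\,\fB^\var_{1/p,N}(\eps)
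\]
exist and belong to $(0,\infty)$.
\end{theorem}

\begin{example}
Fractional Brownian motion with $H\in(1/4,1/2]$ satisfies Assumption \ref{ass} with $\varrho=1/(2H)$ \cite{FV,FV11}, and it satisfies \eqref{eq:nondeg}. Both properties persist when one adds any independent process satisfying Assumption \ref{ass} with the same $\varrho$. Proposition \ref{pro:lower} thus applies to all such sums, whose increments need not be stationary.
\end{example}

\subsection{Preliminaries}

After multiplying $W$ by a constant, we assume $M=1$. Put $\sigma_\ell=2^{-\ell H}$. For $I\in\cD_\ell$ and $k\ge\ell$, let $\cD_k(I)$ be the set of members of $\cD_k$ contained in $I$. Let $R^i_{I,k}=(R^i_{KK'})$ be the covariance matrix of $(W^i_K)_{K\in\cD_k(I)}$. Its entries are bounded by $\sigma_k^2$, and $\sum|R^i_{KK'}|^\varrho\le2^{-\ell}$. Hence
\begin{equation}\label{eq:HS}
\|R^i_{I,k}\|_\HS^2\le\sigma_k^{2(2-\varrho)}2^{-\ell}=2^{k-\ell}\sigma_k^4.
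\end{equation}

Fix $\beta\in(1/4,H)$ and an integer $L$. Realise the piecewise linear interpolation of $W$ along $\cD_L$ as $x=x(g)$, where $g$ has law $\gamma$ on $E=\prod_iE_i$, $E_i=\bR^{2^L}$, and $x^i$ is linear in $g_i$. For $I\in\cD_\ell$ with $\ell\le L$, put
\[
\Lambda^r_I=\pi_r\log S_3(x)_I,\qquad r=1,2,3.
\]
Every coordinate of $\Lambda^r_I$ is a block-odd polynomial in $g$. Indeed, a change of signs $s$ multiplies the coordinate $(i_1,\dots,i_r)$ by $s_{i_1}\cdots s_{i_r}$. This product is identically $1$ only if $r=2$ and $i_1=i_2$, and that coordinate vanishes.

We have $\Lambda^1_I=x_I$, and $\Lambda^2_I=\Lambda^3_I=0$ for $I\in\cD_L$. If the subscripts $-$ and $+$ refer to the two halves of $I$, the Baker--Campbell--Hausdorff formula reads
\begin{equation}\label{eq:BCH}
\begin{aligned}
\Lambda^2_I&=\Lambda^2_-+\Lambda^2_++\tfrac12[x_-,x_+],\\
\Lambda^3_I&=\Lambda^3_-+\Lambda^3_++\tfrac12[x_-,\Lambda^2_+]+\tfrac12[\Lambda^2_-,x_+]+\tfrac1{12}\big[x_--x_+,[x_-,x_+]\big].
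\end{aligned}
\end{equation}
We write $\partial$ for the derivative in the direction of an arbitrary unit vector $u\in E$.

\begin{lemma}[Derivatives of the first two levels]\label{lem:derivative}
For each $I\in\cD_\ell$, $\ell\le L$, there are seminorms $\cN^i_I$ on $E_i$ with $\int\cN^i_I\,d\gamma\le1$ such that, for all $g$ and $u$,
\begin{align}
\sum_{j=\ell}^L2^{-2\beta(j-\ell)}\sum_{J\in\cD_j(I)}|\partial\Lambda^1_J|&\le C\sigma_\ell,\label{eq:d1}\\
\sum_{j=\ell}^L2^{-\beta(j-\ell)}\sum_{J\in\cD_j(I)}|\partial\Lambda^2_J|&\le C\sigma_\ell^2\sum_i\cN^i_I(g_i).\label{eq:d2}
\end{align}
The constant depends only on $d,H,\beta$.
\end{lemma}

\begin{proof}
For any vectors $v_J$ and $|u|\le1$, a choice of signs shows that
\begin{equation}\label{eq:gram}
\sum_J|\langle v_J,u\rangle|\le\Big(\sum_{J,J'}|\langle v_J,v_{J'}\rangle|\Big)^{1/2}.
\end{equation}
Put $h=x(u)$, so that $\partial\Lambda^1_J=h_J$. The linear forms $u\mapsto h^i_J$ have Gram matrix $R^i_{I,j}$. By \eqref{eq:gram}, Cauchy--Schwarz and \eqref{eq:HS},
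\[
\sum_{J\in\cD_j(I)}|h^i_J|\le\big(2^{j-\ell}\|R^i_{I,j}\|_\HS\big)^{1/2}\le\sigma_\ell\,2^{(3/4-H)(j-\ell)}.
\]
Since $H+2\beta>3/4$, this proves \eqref{eq:d1}.

If $K$ and $K'$ are the left and right halves of a dyadic interval, put $y_K=-x_{K'}$ and $y_{K'}=x_K$. Iterating and differentiating \eqref{eq:BCH} gives, for $J\in\cD_j$,
\begin{equation}\label{eq:area}
\partial\Lambda^2_J=\frac12\sum_{k=j+1}^L\ \sum_{K\in\cD_k(J)}[y_K,h_K].
\end{equation}
For $\ell\le j<k\le L$ and components $i,i'$, define a seminorm on $E_i$ by
\[
Z^{ii'}_{j,k}(g_i)=\sup_{|u|\le1}\sum_{J\in\cD_j(I)}\Big|\sum_{K\in\cD_k(J)}y^i_Kh^{i'}_K\Big|.
\]
By \eqref{eq:gram}, its square is at most $\sum_{J,J'}|\Gamma_{JJ'}|$, where
\[
\Gamma_{JJ'}=\sum_{K\in\cD_k(J)}\ \sum_{K'\in\cD_k(J')}y^i_K\,y^i_{K'}\,R^{i'}_{KK'}.
\]
Within each $J$, the $y_K$ are a signed permutation of the $x_K$. Therefore
\[
\sum_{J,J'}|\bE\Gamma_{JJ'}|\le\|R^i_{I,k}\|_\HS\|R^{i'}_{I,k}\|_\HS\le2^{k-\ell}\sigma_k^4.
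\]

Next write $(y^i_K)_{K\in\cD_k(J)}=Y_Jg_i$. Then $\|Y_J\|_{\mathrm{op}}^2\le\|R^i_{J,k}\|_\HS\le2^{(k-j)/2}\sigma_k^2$. If $R[J,J']$ is the $(J,J')$ block of $R^{i'}_{I,k}$, then $\Gamma_{JJ'}=g_i^TY_J^TR[J,J']Y_{J'}g_i$. A Gaussian quadratic form with matrix $A$ has variance at most $2\|A\|_\HS^2$. Using Cauchy--Schwarz over the $4^{j-\ell}$ blocks, we get
\[
\sum_{J,J'}(\operatorname{Var}\Gamma_{JJ'})^{1/2}\le\sqrt2\;2^{(k-j)/2}\sigma_k^2\cdot2^{j-\ell}\|R^{i'}_{I,k}\|_\HS\le\sqrt2\;2^{(j-\ell)/2}\,2^{k-\ell}\sigma_k^4.
\]
The two estimates give
\[
\bE Z^{ii'}_{j,k}\le2\sigma_\ell^2\;2^{(j-\ell)/4}\;2^{-(2H-1/2)(k-\ell)}.
\]
Since $H>1/4$ and $2H+\beta>3/4$, the seminorm
\[
\cN^i_I=c\,\sigma_\ell^{-2}\sum_{i'}\sum_{\ell\le j<k\le L}2^{-\beta(j-\ell)}Z^{ii'}_{j,k}
\]
has mean at most $1$ for some $c=c(d,H,\beta)>0$. Now \eqref{eq:d2} follows from \eqref{eq:area}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

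We prove a stronger estimate, which treats all H\"older exponents up to $\beta$ at once.

\begin{proposition}\label{pro:master}
Let $W$ satisfy Assumption \ref{ass} and let $\beta\in(1/4,H)$. There is $C=C(d,\varrho,M,\beta)$ such that, for every $\delta\in(0,1]$, with probability at least $e^{-C/\delta}$,
\begin{equation}\label{eq:master}
\|\rw^{(3)}_{s,t}\|_{cc}\le C\delta^H\min\Big\{1,\Big(\frac{t-s}\delta\Big)^\beta\Big\}\qquad\text{for all }0\le s<t\le1.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $\delta=2^{-n}$. Take $L>n$. No constant below depends on $n$ or $L$. Put
\[
a_\ell=\sigma_n2^{-\beta|\ell-n|}\quad(\ell\ge0),\qquad\lambda_\ell=\frac{a_\ell}{\sigma_\ell}=2^{(H-\beta)(\ell-n)}\quad(\ell\ge n).
\]

\emph{Step 1: the constraints.}
Let $\cC_i\subset E_i$ be the set on which $\cN^i_I\le3\lambda_\ell$ for all $I\in\cD_\ell$ and $n\le\ell\le L$. By (G1) and (G3), the product $\cC=\prod_i\cC_i$ satisfies
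\[
\gamma(\cC)\ge\prod_{\ell\ge n}\big(1-e^{-\lambda_\ell^2}\big)^{d2^\ell}\ge e^{-C2^n}.
\]
Let $A$ be the set of $g\in\cC$ for which every coordinate of $\Lambda^r_I$ has absolute value at most $a_\ell^r$, for all $r\le3$, $I\in\cD_\ell$ and $0\le\ell\le L$.

\emph{Step 2: gradients on $A$.}
We claim that on $A$, for $r\le3$ and $I\in\cD_\ell$,
\begin{equation}\label{eq:grad}
|\partial\Lambda^r_I|\le
\begin{cases}
C\lambda_\ell^{-1}a_\ell^r&\text{if }n\le\ell\le L,\\
C^{1+n-\ell}a_\ell^r&\text{if }\ell<n.
\end{cases}
\end{equation}
Let $\ell\ge n$. For $r=1,2$, keep only the term $j=\ell$ in \eqref{eq:d1} and \eqref{eq:d2}. For $r=3$, differentiate \eqref{eq:BCH} and iterate down to level $L$. Since $a_j=a_\ell2^{-\beta(j-\ell)}$, Lemma \ref{lem:derivative} gives
\[
|\partial\Lambda^3_I|\le C\sum_{j=\ell+1}^L\sum_{J\in\cD_j(I)}\big(a_j|\partial\Lambda^2_J|+a_j^2|\partial\Lambda^1_J|\big)
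\le C\big(a_\ell\sigma_\ell^2\lambda_\ell+a_\ell^2\sigma_\ell\big)\le C\lambda_\ell^{-1}a_\ell^3.
\]
For $\ell\le n$, let $\mu_\ell$ be the maximum of $\sigma_n^{-r}|\partial\Lambda^r_I|$ over $r\le3$ and $I\in\cD_\ell$. We have just shown that $\mu_n\le C$. On $A$ we have $|\Lambda^r_J|\le C\sigma_n^r$ for all $J$, so \eqref{eq:BCH} gives $\mu_\ell\le C\mu_{\ell+1}$ for $\ell<n$. As $\sigma_n=2^{\beta(n-\ell)}a_\ell$, this proves \eqref{eq:grad}.

\emph{Step 3: the probability of $A$.}
There are at most $C2^\ell$ constraints at level $\ell$. We apply Theorem \ref{thm:sidak} with the bounds \eqref{eq:grad}. We use $\coth t\le1+1/t$ when $\ell<n$, and $\log\coth t\le Ce^{-2t}$ for $t\ge c$ when $\ell\ge n$. This gives
\[
-\log\gamma(A)\le C2^n+C\sum_{\ell<n}2^\ell(1+n-\ell)+C\sum_{\ell\ge n}2^\ell e^{-c\lambda_\ell}\le C2^n.
\]

\emph{Step 4: passage to the limit.}
On $A$ we have $\|S_3(x)_I\|_{cc}\le Ca_\ell$ for all $I\in\cD_\ell$, $\ell\le L$. For fixed $L_0$, the inequalities with $\ell\le L_0$ form a closed condition on finitely many increments. Let $L\to\infty$, using (R1) and the portmanteau theorem, and then let $L_0\to\infty$. With probability at least $e^{-C2^n}$, we obtain $\|\rw^{(3)}_I\|_{cc}\le Ca_\ell$ for all $\ell\ge0$ and $I\in\cD_\ell$.

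An interval $[s,t]$ with dyadic endpoints can be partitioned into dyadic intervals, at most two of each length. By subadditivity,
\[
\|\rw^{(3)}_{s,t}\|_{cc}\le C\sum_{\ell:\,2^{-\ell}\le t-s}a_\ell\le C\sigma_n\min\big\{1,(2^n(t-s))^\beta\big\}.
\]
Continuity extends this to all $s<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\|\cdot\|_\alpha\le\|\cdot\|_{1/4}$ for $\alpha<1/4$, the second case follows from the first. Choose $\beta$ with $\max(\alpha,1/4)<\beta<H$. It is enough to show that \eqref{eq:master} implies $\|\rw^{(N)}\|_\alpha\le C\delta^{H-\alpha}$, and then to take $\delta=c\,\eps^{1/(H-\alpha)}$. For $N\le3$ the implication holds because $\min(1,y^\beta)\le y^\alpha$.

Let $N\ge4$ and $\alpha\ge1/4$. By (R2), $\|\rw^{(N)}_{s,t}\|_{cc}\le C\delta^{H-\beta}(t-s)^\beta$, which suffices when $t-s\le\delta$. For longer intervals put
\[
b_k(r)=\delta^{-kH}\sup\big\{|\pi_k\rw^{(N)}_{s,t}|:\ 0\le t-s\le2^r\delta\big\}.
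\]
Then $b_k(0)\le C$ for all $k\le N$, and $b_k(r)\le C$ for $k\le3$. Chen's relation gives
\[
b_k(r+1)\le2b_k(r)+\sum_{j=1}^{k-1}b_j(r)b_{k-j}(r).
\]
For $k=4$ the sum is bounded, so $b_4(r)\le C2^r$. For $k\ge5$ we have $2^{k/4}>2$, and induction on $k$ gives $b_k(r)\le C2^{rk/4}$. Thus, for $t-s\ge\delta$,
\[
\|\rw^{(N)}_{s,t}\|_{cc}\le C\delta^H\Big(\frac{t-s}\delta\Big)^{1/4}\le C\delta^{H-\alpha}(t-s)^\alpha.\qedhere
\]
\end{proof}

\subsection{Proofs of Propositions \ref{pro:lower} and \ref{pro:example}}

\begin{proof}[Proof of Proposition \ref{pro:lower}]
As in \cite{KLS}, we pass to a sum of squared increments. Let $\Sigma$ be the covariance of $Y=(W_I/\sigma_n)_{I\in\cD_n}$. For large $n$, \eqref{eq:nondeg} and \eqref{eq:HS} give $\tr\Sigma\ge c_02^n$ and $\tr\Sigma^2\le d2^n$. For $\lambda>0$,
\[
\bP\big[|Y|^2\le\tfrac12\tr\Sigma\big]\le e^{\lambda\tr\Sigma/2}\det(\Id+2\lambda\Sigma)^{-1/2}\le\exp\big(-\tfrac\lambda2\tr\Sigma+\lambda^2\tr\Sigma^2\big).
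\]
For $\lambda=c_0/(4d)$ this is at most $e^{-c2^n}$.

Suppose that the $\alpha$-H\"older norm or the $(1/\alpha)$-variation norm of $\rw^{(N)}$ is below $\eps$. Then $\sum_I|W_I|^2\le2^{n(1-2\alpha)}\eps^2$, in the second case by H\"older's inequality and $1/\alpha>2$. Hence $|Y|^2\le\frac12\tr\Sigma$ whenever $2^{2n(H-\alpha)}\eps^2\le c_0/2$. Take the largest such $n$.
\end{proof}

The next construction uses a fourth order integral that is even in every component and cannot cancel.

\begin{proof}[Proof of Proposition \ref{pro:example}]
Choose smooth $f,g$ with compact support in $(0,1)$ and $\int f^2\,d(g^2)=1$. Divide $[0,1)$ into consecutive intervals $[t_{j-1},t_j)$ of lengths $l_j=c/(j\log^2(j+1))$. Let $f_j,g_j$ be the affine copies of $f,g$ on the $j$th interval, extended by $0$. With independent standard normal variables $\xi_j,\zeta_j$, set
\[
W^1=\sum_jl_j^H\xi_jf_j,\qquad W^2=\sum_jl_j^H\zeta_jg_j,
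\]
and let the other components vanish. The paths are continuous because $l_j^H(|\xi_j|+|\zeta_j|)\to0$ almost surely.

Over any interval, at most two of the $f_j$ have a non-zero increment. Let $l_j'$ be the length of $[t_{j-1},t_j]\cap[s,t]$. For partitions $(I_a)$, $(J_b)$ of $[s,t]$, the identity $2H\varrho=1$ gives
\[
\sum_{a,b}\big|\bE[W^1_{I_a}W^1_{J_b}]\big|^\varrho\le2\sum_jl_j\sum_a|(f_j)_{I_a}|^\varrho\sum_b|(f_j)_{J_b}|^\varrho\le C\sum_jl_j\Big(\frac{l_j'}{l_j}\Big)^{2\varrho}\le C(t-s).
\]
The same holds for $W^2$, so Assumption \ref{ass} is satisfied.

On $[0,t_m]$ the path is smooth, so its lift is its signature. By the shuffle identity,
\[
\int_0^{t_m}(W^1)^2\,d\big((W^2)^2\big)=\sum_{j\le m}l_j^{4H}\xi_j^2\zeta_j^2
\]
is a fixed linear function of $\pi_4\rw^{(N)}_{0,t_m}$. If either norm of $\rw^{(N)}$ is below $\eps$, it follows that $\sum_{j\le m}\xi_j^2\zeta_j^2\le C\eps^4l_m^{-4H}$. Take $m=\lceil\eps^{-\nu}\rceil$. Since $\nu(4H-1)<4$, the right side is at most $m/2$ for small $\eps$. The summands are independent, identically distributed and non-negative with mean $1$. By Chernoff's bound, the event has probability at most $e^{-cm}$.
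\end{proof}

\subsection{Proof of Theorem \ref{thm:constant}}

Let $\rb^{(N)}$ be the lift of $B$. By (R1), it inherits self-similarity. Also by (R1), its increments on each interval of length $1$ are given by the same measurable function of the increments of $B$ on that interval.

\medskip\noindent\emph{Step 1: the order of the SBP.}
We show that, for all $N$ and all $\alpha\in[0,H)$,
\begin{equation}\label{eq:order}
\fB_{\alpha,N}(\eps)\approx\eps^{-1/(H-\alpha)},\qquad\fB^\var_{\alpha,N}(\eps)\approx\eps^{-1/(H-\alpha)}.
\end{equation}
By Theorem \ref{thm:main} and Proposition \ref{pro:lower}, only the upper bound on $\fB_{\alpha,N}$ for $N\ge4$ and $\alpha<1/4$ remains. We obtain it by steering the higher levels with a Cameron--Martin shift.

Fix $\beta$ with $1/4<\beta<\min(H,1/3)$. By Chow's theorem and compactness, there is a finite set $\mathcal U$ of piecewise linear paths on $[0,1]$ with the following property. For each $g\in G^N$ with $\|g\|_{cc}\le1$, some $w\in\mathcal U$ satisfies $\|g\,S_N(w)_{0,1}\|_{cc}\le1/2$. By (R2) and (R3), there is $r>0$ such that, for all $w\in\mathcal U$ and all paths $\rx$ in $G^3$ with $\|\rx\|_\beta\le r$,
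\begin{equation}\label{eq:steer}
\big\|S_N(w)_{0,1}^{-1}\,(T^w\rx)^{(N)}_{0,1}\big\|_{cc}\le\tfrac12,\qquad\|(T^w\rx)^{(N)}\|_\beta\le C.
\end{equation}

Apply Proposition \ref{pro:master} with $\delta=\delta_0/m$, and rescale time to $[0,m]$. For a sufficiently small fixed $\delta_0$, we obtain an event $\Omega_m$ of probability at least $e^{-Cm}$ on which
\[
\|\rb^{(3)}\|_{\beta;[0,m]}\le r\qquad\text{and}\qquad\sup_{[0,m]}|B|\le1.
\]
On $\Omega_m$, \eqref{eq:steer} lets us choose $w_1,\dots,w_m\in\mathcal U$ successively so that their concatenation $h$, started at $0$, satisfies $\|(T^h\rb^{(3)})^{(N)}_{0,j}\|_{cc}\le1$ for $j=1,\dots,m$. It follows that
\begin{equation}\label{eq:shifted}
\|(T^h\rb^{(3)})^{(N)}\|_{\alpha;[0,m]}\le C.
\end{equation}
Also $|h|+|h'|\le C$, since $B$ and $B+h$ are bounded and $\mathcal U$ is finite. There are at most $|\mathcal U|^m$ concatenations. Hence \eqref{eq:shifted} has probability at least $e^{-Cm}$ for one deterministic $h$ with $|h|+|h'|\le C$.

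Extend this $h$ linearly to $0$ on $[m,m+1]$, and by $0$ outside $[0,m+1]$. Its Cameron--Martin norm for two-sided fractional Brownian motion satisfies
\[
\|h\|_{\mathcal H}^2=c\int|\xi|^{1+2H}|\hat h(\xi)|^2d\xi\le C\int\big(|h|^2+|h'|^2\big)\le Cm.
\]
The lift of $B+h$ is almost surely $T^h\rb^{(3)}$ \cite[Section 15.8]{FV}. The Cameron--Martin formula and Cauchy--Schwarz give $\bP[B+h\in A]^2\le e^{\|h\|_{\mathcal H}^2}\,\bP[B\in A]$ for every measurable $A$. Therefore
\[
\bP\big[\|\rb^{(N)}\|_\alpha\le Cm^{-(H-\alpha)}\big]=\bP\big[\|\rb^{(N)}\|_{\alpha;[0,m]}\le C\big]\ge e^{-Cm}.
\]
This proves \eqref{eq:order}.

\medskip\noindent\emph{Step 2: the H\"older constant.}
Write $\fB=\fB_{\alpha,N}$ and $\nu=1/(H-\alpha)$. Fix $q>1$, $\eta\in(0,1]$ and $\eps\le1$. The interval $[0,S]$ contains $m=\lfloor S/(1+\eta)\rfloor$ of the blocks in Lemma \ref{lem:decouple}. Apply that lemma to the indicator of $\{\|\rb^{(N)}\|_\alpha<\eps\}$, on which $\|B\|_\infty\le1$. We get
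\[
\fB(\eps S^{-1/\nu})=-\log\bP\big[\|\rb^{(N)}\|_{\alpha;[0,S]}<\eps\big]\ge m\Big(\frac{\fB(\eps)}q-C\Big),
\]
where $C$ depends on neither $\eps$ nor $S$. Multiplying by $\eps^\nu/S$ and letting $S\to\infty$ gives
\[
\liminf_{\eps'\to0}\,(\eps')^\nu\fB(\eps')\ge\frac{\eps^\nu}{1+\eta}\Big(\frac{\fB(\eps)}q-C\Big).
\]
Take the upper limit as $\eps\to0$, and then let $q\to1$ and $\eta\to0$. The lower and upper limits agree. By \eqref{eq:order}, their value is finite and positive.

\medskip\noindent\emph{Step 3: the variation constant.}
Following \cite{LS}, we use the Laplace transform. Let $V=\|\rb^{(N)}\|_{p\text{-}\var}^p$, $\Psi(\lambda)=-\log\bE e^{-\lambda V}$ and $\kappa=pH>1$. Since $p>2$, we have $\|B\|_\infty^2\le1+V$. Thus $e^{-q\lambda V}e^{C\|B\|_\infty^2}\le e^Ce^{-\lambda V}$ once $\lambda\ge C/(q-1)$. The $p$th power of the variation norm is superadditive over intervals. For such $\lambda$, self-similarity and Lemma \ref{lem:decouple} with $\phi=e^{-\lambda V}$ give
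\[
\Psi(\lambda S^\kappa)\ge\Big\lfloor\frac S{1+\eta}\Big\rfloor\Big(\frac{\Psi(\lambda)}q-C\Big).
\]
As in Step 2, it follows that $\lambda^{-1/\kappa}\Psi(\lambda)$ has a limit $a\in[0,\infty]$ as $\lambda\to\infty$.

By \eqref{eq:order}, $-\log\bP[V<v]\approx v^{-1/(\kappa-1)}$. Taking $v=\lambda^{1/\kappa-1}$ in
\[
e^{-\lambda v}\,\bP[V<v]\le\bE e^{-\lambda V}\le\bP[V<v]+e^{-\lambda v}
\]
shows that $0<a<\infty$. De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} states that the convergence $\lambda^{-1/\kappa}\Psi(\lambda)\to a$ then implies
\[
\lim_{v\to0}v^{1/(\kappa-1)}\log\bP[V<v]=-(\kappa-1)(a/\kappa)^{\kappa/(\kappa-1)}.
\]
Substituting $v=\eps^p$ completes the proof.\qed

\subsection{Limitations and further progress}

Theorem \ref{thm:constant} does not identify the constants, which depend on the choice of homogeneous norm. For $N\ge4$ and $\alpha<1/4$, Proposition \ref{pro:example} shows that the exponent in Theorem \ref{thm:main} is optimal, but it leaves room for an improvement by a factor $\eps^{o(1)}$.

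All the balls in this paper are centred at the trivial path. The applications to metric entropy and quantization in \cite{Sal} also involve balls with other centres, and we have not extended them. Finally, we do not know whether the factors in Theorem \ref{thm:sidak} can be replaced by the Gaussian probabilities $\gamma([-\eps_k/b_k,\eps_k/b_k])$ of the linear case.

\end{document}
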